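\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Si}{\Sigma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Orientability in Donaldson--Thomas Theory for Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
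\maketitle

\begin{abstract}
The cohomological and motivic Donaldson--Thomas invariants of a moduli stack require an orientation, that is, a square root of its virtual canonical bundle. Orientations are known to exist for vector bundles on Calabi--Yau threefolds. For a connected reductive group $G$, we show that the stack of principal $G$-bundles is orientable on every simply connected Calabi--Yau threefold if and only if the Dynkin diagram of $G$ has no double edge. When there is a double edge, orientability fails already for stable bundles. We also compute the obstruction for symplectic and odd orthogonal groups, and show that the self-dual orientation data of orthosymplectic Donaldson--Thomas theory need not exist.
\end{abstract}

\section{Introduction}

Let $\mathfrak{M}$ be a $(-1)$-shifted symplectic stack over $\bC$, and let $K$ be the determinant of its cotangent complex. Locally $\mathfrak{M}$ is modeled on the critical locus of a function, and each chart carries a sheaf of vanishing cycles. A square root of $K$ is called an \emph{orientation}. Once one is chosen, these sheaves glue to a perverse sheaf \cite{BBBJ}, whose cohomology is the cohomological Donaldson--Thomas invariant of $\mathfrak{M}$. The need for such square roots was recognized by Kontsevich and Soibelman in their theory of motivic invariants \cite{KS}.

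The basic examples come from a Calabi--Yau threefold $X$, by which we mean a connected smooth projective complex threefold with $K_X\cong\cO_X$. If $G$ is a connected complex reductive group, then the stack $\Bun_G(X)$ of principal $G$-bundles is the truncation of a $(-1)$-shifted symplectic stack \cite{PTVV}. Its virtual canonical bundle is
$$
K_G=\det Rp_*(\ad\cP),
$$
where $\cP$ is the universal bundle and $p$ is the projection along $X$. We call an open substack \emph{orientable} if $K_G$ has a square root on it.

For vector bundles the orientability problem has been solved. Nekrasov and Okounkov \cite{NO} showed that square roots exist; see also \cite{Hu, CL}. Joyce and Upmeier treated the gauge groups $U(n)$ and $SU(n)$ on spin $6$-manifolds \cite{JU1}, and deduced that the square roots can be chosen compatibly with direct sums \cite{JU2}. Donaldson--Thomas theory has since been extended beyond linear moduli problems \cite{BDIKP, Bu}, with the orientation as an input. In particular, Bu's motivic invariants of orthogonal and symplectic complexes on $X$ are conditional on \emph{self-dual orientation data}, whose existence is left open in \cite[Section 6.4]{Bu}.

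In this paper we determine the structure groups for which orientations exist. Stability of principal bundles means slope stability in the sense of Ramanathan.

\begin{thm}\label{thm:main}
Let $G$ be a connected complex reductive group.
\begin{enumerate}
\item[\textup{(a)}] Suppose that the Dynkin diagram of $G$ has no double edge, so that all simple factors have type $A$, $D$, $E$ or $G_2$. Let $X$ be a Calabi--Yau threefold, and assume that \textup{(i)} $X$ is simply connected, or \textup{(ii)} $[G,G]$ is simply connected, or \textup{(iii)} $G=SO_{2n}$. Then $\Bun_G(X)$ is orientable.
\item[\textup{(b)}] Suppose that the Dynkin diagram of $G$ has a double edge. Let $X$ be the cyclic triple cover of $(\bP^1)^3$ branched along a smooth divisor of degree $(3,3,3)$, polarized by the pullback of $\cO(1,1,1)$. Then $X$ is a simply connected Calabi--Yau threefold, and the stack of stable $G$-bundles on $X$ is not orientable.
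\end{enumerate}
Thus $\Bun_G(X)$ is orientable for all simply connected Calabi--Yau threefolds $X$ if and only if the Dynkin diagram of $G$ has no double edge.
\end{thm}

For the classical groups with a double edge, we identify the obstruction. Write $\cV$ for the universal vector bundle.

\begin{thm}\label{thm:BC}
For every Calabi--Yau threefold $X$, the following holds in $H^2(\Bun_G(X);\bZ_2)$:
$$
c_1(K_G)=\begin{cases} c_4(\cV)/[X], & G=Sp_{2n},\\ c_1(Rp_*\cV), & G=SO_{2n+1}.\end{cases}
$$
An open substack is orientable if and only if this class vanishes on it.
\end{thm}

The existence question for self-dual orientation data has a negative answer. The terminology is recalled in Section \ref{sec:selfdual}.

\begin{thm}\label{thm:sd}
Let $X$ be the product of an elliptic curve and an abelian surface, and let $\tau$ be any self-dual numerical Bridgeland stability condition on $X$. Then neither the stack of $\tau$-semistable orthogonal complexes nor the stack of $\tau$-semistable symplectic complexes is orientable. In particular, self-dual orientation data do not exist in either case.
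\end{thm}

Section \ref{sec:dependence} shows that the hypotheses on $X$ matter. There is a Calabi--Yau threefold, not simply connected, for which $\Bun_{PGL_2}(X)$ is not orientable. On every Calabi--Yau threefold, $\Bun_{SO_N}(X)$ is nonorientable for large odd $N$. On a very general quintic, by contrast, $\Bun_{Sp_{2n}}(X)$ is orientable for all $n$.

Our strategy comes from the work of Ho, Liu and Ramras \cite{HLR} on Yang--Mills strata over nonorientable surfaces. They pass to a Levi subgroup, discard the summands of an index bundle that are paired by an involution, and test what remains along loops, after degenerating the underlying surface. We carry this out one cohomological degree higher. The involution is Serre duality, closed surfaces take the place of loops, and the underlying manifold is simplified by surgery. The unpaired part of the adjoint bundle turns out to be supported on the top cell, where it is measured by a fourth Chern class.

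A similar division of the simple groups appears in the work of Joyce and Upmeier on real determinant lines in dimensions $7$ and $8$ \cite{JU3}, and in the study of gauge anomalies in dimension $8$ \cite{GHOTY}. The use of $\Spin_{14}\to E_8$ and $G_2\to SO_8$ to compare orientation problems is borrowed from \cite{JU3}. Those papers concern spaces of all connections, and an obstruction there need not be realized by holomorphic bundles.

\section{Preliminaries}

Throughout, $\Si$ is a closed connected surface, possibly nonorientable. In the topological statements of Sections 2--5, $X$ may be any closed connected spin $6$-manifold, and bundles on $Y=X\times\Si$ are topological. A Calabi--Yau threefold is given the spin structure whose Dirac operator is the Dolbeault operator. We write $\int_Y$ for evaluation on the mod $2$ fundamental class. The homotopy groups of Lie groups that we use can be found in \cite{Mi}.

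\subsection{Determinant lines and surfaces}

Let $p_!:K(Y)\to K(\Si)$ be the index of the family of twisted Dirac operators on $X$. By \cite{AS} it is the Gysin map, so it is invariant under spin bordisms of $X$ over which the $K$-theory class extends. Define a homomorphism
$$
\delta:K(Y)\to\bZ_2,\qquad \delta(W)=\int_\Si c_1(p_!W).
$$
It vanishes on classes pulled back from $X$. If $X$ is a Calabi--Yau threefold, $\Si$ is an algebraic curve and $W$ is algebraic, then $\delta(W)$ is the parity of $\deg\det Rp_*W$.

\begin{lm}\label{lm:test}
Let $X$ be a Calabi--Yau threefold, and let $\fU\subset\Bun_G(X)$ be an open substack with topological realization $|\fU|$. Let $\cW$ be the vector bundle associated to $\cP$ by a representation of $G$, and put $\lambda=\det Rp_*\cW$. Then
\begin{equation}\label{eqn:test}
\int_\Si f^*c_1(\lambda)=\delta(f^*\cW)
\end{equation}
for every $f:\Si\to|\fU|$. The following are equivalent: $\lambda$ has a square root on $\fU$; $c_1(\lambda)$ vanishes in $H^2(|\fU|;\bZ_2)$; the number \eqref{eqn:test} vanishes for all $\Si$ and $f$.
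\end{lm}

\begin{proof}
By the Kummer sequence, the obstruction to a square root lies in $H^2_{\text{\'et}}(\fU,\mu_2)$. Artin's comparison theorem, applied to the nerve of a smooth atlas, identifies it with $c_1(\lambda)$ mod $2$. Since $H_2(|\fU|;\bZ_2)$ is generated by closed surfaces, it remains to prove \eqref{eqn:test}.

We may assume that $\fU$ is quasi-compact. Using a faithful representation of $G$ and a Quot scheme, write $\fU=[R/GL_m]$ with $R$ quasi-projective. Let $U$ be the space of $m\times m'$ matrices of rank $m$. For large $m'$, the map $f$ lifts up to homotopy to the scheme $B=(R\times U)/GL_m$. Over $B$, the class of $Rp_*\cW$ in topological $K$-theory is the index of the family of Dolbeault operators. Pulling back to $\Si$ gives \eqref{eqn:test}.
\end{proof}

\subsection{Classes of top degree}

\begin{lm}\label{lm:wu}
If $a\in H^4(Y;\bZ_2)$ and $b\in H^6(Y;\bZ_2)$, then $\int_Y a^2=\int_Y Sq^2b=0$.
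\end{lm}

\begin{proof}
The Wu classes $v_1,v_2,v_3$ of $X$ vanish because $X$ is spin, and the higher ones vanish for dimension reasons. Hence $v(Y)=v(\Si)=1+v_1(\Si)$, and $v_2(Y)=v_4(Y)=0$.
\end{proof}

Recall the operations $\gamma_t=\sum\gamma^kt^k$ on classes of rank zero. They satisfy $\gamma_t(W+W')=\gamma_t(W)\gamma_t(W')$, and $\gamma_t(L-1)=1+t(L-1)$ for a line bundle $L$.

\begin{lm}\label{lm:gamma}
Let $W\in K(Y)$ have rank zero. Then $\gamma^k(W)=0$ for $k\geq5$, the class $\gamma^4(W)$ is annihilated by all classes of rank zero, and
$$
\delta(\gamma^4(W))=\int_Y c_4(W).
$$
\end{lm}

\begin{proof}
The space $BU$ has only even cells, and $\operatorname{ch}\gamma^k=c_k+(\text{higher terms})$. So $\gamma^k$ vanishes on the $(2k-1)$-skeleton. On the $2k$-skeleton it is pulled back from the wedge of $2k$-spheres, with multiplicities given by the cocycle $c_k$.

Give $X$ and $\Si$ cell structures with one top cell, and classify $W$ by a cellular map. The first claim follows. We also see that $\gamma^4(W)$ is the pullback of $m$ times a generator under $Y\to S^6\wedge S^2$, where $m\equiv\int_Yc_4(W)$ mod $2$. This class is supported in a ball, which gives the second claim. Finally, $p_!$ sends the pullback of the generator to the pullback of a generator of $\widetilde K(S^2)$, whose first Chern class is nonzero mod $2$ on $\Si$.
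\end{proof}

\section{Involution}

Duality is an involution on $K(Y)$. Summands that it exchanges contribute nothing to $\delta$.

\begin{lm}\label{lm:dual}
For every $W\in K(Y)$, we have $\delta(W+W^\vee)=0$.
\end{lm}

\begin{proof}
The half-spin representations of $\Spin(6)=SU(4)$ are dual to each other. Under this duality, the transpose of the positive Dirac operator twisted by a bundle $W$ is, up to sign, the positive Dirac operator twisted by $W^\vee$. (On a Calabi--Yau threefold this is Serre duality.) Hence $p_!(W^\vee)=-(p_!W)^\vee$, which has the same first Chern class as $p_!W$.
\end{proof}

\begin{lm}\label{lm:levi}
Let $M\subset G$ be a Levi subgroup, let $Q$ be an $M$-bundle on $Y$, and let $P$ be the induced $G$-bundle. Then $\delta(\ad P)=\delta(\ad Q)$.
\end{lm}

\begin{proof}
As a representation of $M$, we have $\fg=\mathfrak m\oplus\mathfrak n\oplus\mathfrak n^\vee$, where $\mathfrak n$ is the nilradical of a parabolic subalgebra. Apply Lemma \ref{lm:dual}.
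\end{proof}

\section{Reduction}

In this section we reduce Theorem \ref{thm:main}(a) to two families of groups of type $D$.

Let $Z$ be the center of $\Spin_{2n}$, and let $\chi_1,\chi_2$ be its characters on the vector representation and on one half-spin representation. Set
$$
H_n=(\Spin_{2n}\times\bC^*\times\bC^*)\big/\{(z,\chi_1(z)^{-1},\chi_2(z)^{-1})\mid z\in Z\}.
$$
The center of $H_n$ is a torus. Its derived group is $\Spin_{2n}$, because $(\chi_1,\chi_2)$ is injective. The following result is proved in Section \ref{sec:surfaces}.

\begin{thm}\label{thm:D}
Let $P$ be a principal bundle on $Y$ with structure group $SO_{2n}$, $n\geq1$, or $H_n$, $n\geq6$. Then $\delta(\ad P)=0$.
\end{thm}

\subsection{Reduction to torsion-free homology}

\begin{lm}\label{lm:surgery}
Let $X$ be simply connected, let $G$ be a simple group with $\pi_4(G)=0$, and let $P$ be a $G$-bundle on $X\times\Si$. Then there are a closed simply connected spin $6$-manifold $X'$ with torsion-free homology and a $G$-bundle $P'$ on $X'\times\Si$ such that $\delta(\ad P')=\delta(\ad P)$.
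\end{lm}

\begin{proof}
By Poincar\'e duality, torsion occurs only in $H_2(X)$ and $H_3(X)$, and these two torsion subgroups have the same order. We use induction on this order.

Let $x\in H_3(X)$ be a nonzero torsion class. Since $X$ is simply connected, the theorems of Hurewicz and Whitney represent $x$ by an embedded $S^3$. Its normal bundle is trivial, because $\pi_2(SO(3))=0$. Let $X_0$ be the complement of an open tubular neighborhood, and put $X_1=X_0\cup(D^4\times S^2)$. Then $X_1$ is simply connected, $H_2(X_1)=H_2(X_0)$, and the trace of the surgery is a spin bordism.

All intersection numbers with $x$ vanish, so there is an exact sequence
$$
0\to\bZ\to H_2(X_0)\to H_2(X)\to0,
$$
where $\bZ$ is generated by the meridian. If it split, some class in $H^2(X_0)$ would take the value $1$ on the meridian. Its coboundary would be the Thom class in $H^3(X,X_0)$, forcing $x=0$. So the sequence does not split, and the injection $\Tors H_2(X_0)\to\Tors H_2(X)$ is not onto.

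It remains to extend $P$ over the trace of the surgery, that is, from $S^3\times\Si$ to $D^4\times\Si$. The obstructions lie in $H^j(\Si;\pi_{2+j}G)$ for $j=0,1,2$. These groups vanish for $j=0,2$. For $j=1$ the group is $H^1(\Si;\bZ)$, which is torsion-free. The obstruction is therefore detected by the restriction to $S^3\times\Si$ of a rational characteristic class of degree $4$. This restriction is zero because $x$ is torsion. So $P$ extends, and bordism invariance of $\delta$ completes the inductive step.
\end{proof}

\subsection{Reduction to Levi subgroups}

\begin{lm}\label{lm:exceptional}
Theorem \ref{thm:D} implies that $\delta(\ad P)=0$ for every bundle $P$ on $Y$ with structure group $GL_n$, $G_2$ or $E_8$.
\end{lm}

\begin{proof}
The group $GL_n$ is a Levi subgroup of $SO_{2n}$, so Lemma \ref{lm:levi} applies. Under $G_2\subset SO_7\subset SO_8$ we have $\mathfrak{so}_8=\fg_2\oplus\bC^7\oplus\bC^7$, and the repeated summand does not contribute to $\delta$.

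The Levi subgroup of type $D_7$ in $E_8$ has derived group $\Spin_{14}$. The inclusion $\Spin_{14}\subset E_8$ is an isomorphism on $\pi_3$, since both groups $\pi_3$ are generated by a root $SL_2$. Moreover $\pi_i(\Spin_{14})=0$ for $4\leq i\leq6$, and $\pi_i(E_8)=0$ for $4\leq i\leq14$. Thus $E_8/\Spin_{14}$ is $7$-connected, and every $E_8$-bundle on the $8$-manifold $Y$ reduces to $\Spin_{14}$. Now use Lemma \ref{lm:levi} and the case of $SO_{14}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), assuming Theorem \ref{thm:D}]
By Lemma \ref{lm:test}, it suffices to show that $\delta(\ad P)=0$ for every $G$-bundle $P$ on $Y$. Case (iii) is part of Theorem \ref{thm:D}.

In general, $\ad P$ is the sum of a trivial bundle and the bundles $\ad P_i$, where the $P_i$ are induced from $P$ along the simple adjoint quotients $G\to G_i$. We treat each $P_i$ separately. If $G_i=G_2$, we apply Lemma \ref{lm:exceptional}. Otherwise, choose a Levi subgroup $M$ of the same type as $G_i$, inside $H_n$ for large $n$ in types $A$ and $D$, and inside $E_8$ in type $E$. Levi subgroups of a group with connected center have connected center. So $M$ is a central extension of $G_i$ by a torus $(\bC^*)^r$.

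If $P_i$ lifts to $M$, then $\delta(\ad P_i)=0$ by Lemma \ref{lm:levi}, Theorem \ref{thm:D} and Lemma \ref{lm:exceptional}. The obstruction to lifting lies in $H^3(Y;\bZ)^r$, and is pulled back from the finite group $H^3(BG_i;\bZ)^r$.

In case (ii), $\pi_1(G)$ is free abelian, so $H^3(BG;\bZ)=0$ and the obstruction vanishes.

In case (i), we first replace $PGL_2$, if it occurs, by $PGL_6$, using $g\mapsto g\otimes I_3$. This does not change $\delta$, because $\mathfrak{sl}_6$ restricts to nine copies of $\mathfrak{sl}_2$ plus a trivial representation. Now $\pi_4(G_i)=0$. By Lemma \ref{lm:surgery}, we may assume that $X$ is a simply connected spin manifold with torsion-free homology. Then
$$
H^3(Y;\bZ)=H^3(X)\oplus\bigl(H^2(X)\otimes H^1(\Si)\bigr)
$$
is torsion-free, and the obstruction vanishes again.
\end{proof}

\section{Orientability along Surfaces}\label{sec:surfaces}

\subsection{The unpaired summand}

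Let $H$ be a connected reductive group with maximal torus $T$. Let $L$ be a character of $H$, and let $V$ be a representation whose weights, written multiplicatively, can be listed as
$$
u_1,\ldots,u_n,\quad Lu_1^{-1},\ldots,Lu_n^{-1}.
$$
Given an $H$-bundle on $Y$, we use the same letters for representations and their associated bundles. We write $e_j$ for the elementary symmetric functions.

\begin{pro}\label{pro:c4}
For every $H$-bundle on $Y$,
$$
\delta(\Lambda^2V\otimes L^{-1})=\int_Yc_4\bigl(V-(n-2)L\bigr).
$$
\end{pro}

\begin{proof}
Identities in the representation ring $R(H)$ can be checked in $R(T)$.

\noindent{\em Step 1.} Put $\eta=L-1$ and $s=(t-t^2)/(1+t\eta)$. Since $s=t+O(t^2)$, there are unique $\pi_j\in R(H)$ such that
$$
\gamma_t\bigl(V-n(1+L)\bigr)=\sum_{j\geq0}\pi_js^j.
$$
(For trivial $L$ and orthogonal $V$, these are the complexified $KO$-Pontryagin classes of \cite{ABP}.) With $z_i=u_i+Lu_i^{-1}-1-L$, we compute
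$$
\gamma_t(z_i)=\frac{(1+t(u_i-1))(1+t(Lu_i^{-1}-1))}{1+t\eta}=1+sz_i.
$$
Hence $\pi_j=e_j(z_1,\ldots,z_n)$, and $\pi_j=0$ for $j>n$.

\noindent{\em Step 2.} Put $U_k=V-n(1+L)+k\eta$, a class of rank zero. Then
$$
\gamma_t(U_k)=\sum_j\pi_j\,(t-t^2)^j(1+t\eta)^{k-j}.
$$
For $j<k$, the $j$-th term is a polynomial in $t$ of degree at most $k+j<2k$. Taking the coefficient of $t^{2k}$ therefore gives
$$
\gamma^{2k}(U_k)=(-1)^k\pi_k+\sum_{j>k}a_{jk}\pi_j,\qquad a_{jk}\in\bZ[\eta].
$$
By Lemma \ref{lm:gamma} and descending induction, $\pi_k=0$ in $K(Y)$ for $k\geq3$, and so $\pi_2=\gamma^4(U_2)$ in $K(Y)$. The same lemma now gives
$$
L^{-1}\pi_2=\pi_2,\qquad \delta(\pi_2)=\int_Yc_4\bigl(V-(n-2)L\bigr).
$$

\noindent{\em Step 3.} In $R(H)$ we have
\begin{align*}
\Lambda^2V&=nL+e_2(z_1+1+L,\ldots,z_n+1+L)\\
&=nL+\pi_2+(n-1)(1+L)\pi_1+\tbinom n2(1+L)^2.
\end{align*}
Since $L^{-1}\pi_1=\pi_1^\vee$, this can be rewritten as
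$$
\Lambda^2V\otimes L^{-1}=n+L^{-1}\pi_2+W+W^\vee,\qquad W=(n-1)\pi_1+\tbinom n2(1+L).
$$
The result follows from Lemma \ref{lm:dual} and Step 2.
\end{proof}

\subsection{The classical groups}

\begin{proof}[Proof of Theorem \ref{thm:D} for $SO_{2n}$]
Take $V$ to be the vector representation and $L=1$, so that $\ad P=\Lambda^2V$. The bundle $V$ is the complexification of a real bundle $V_0$, so $c_4(V)\equiv w_4(V_0)^2$ mod $2$. Apply Proposition \ref{pro:c4} and Lemma \ref{lm:wu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
By Lemma \ref{lm:test}, it suffices to compare the two sides on surfaces. For $Sp_{2n}$ we have $\ad P=\Sym^2V=V\otimes V^\vee-\Lambda^2V$. The case $GL_n$ of Lemma \ref{lm:exceptional} gives $\delta(V\otimes V^\vee)=0$. So Proposition \ref{pro:c4} yields
\begin{equation}\label{eqn:Sp}
\delta(\Sym^2V)=\int_Yc_4(V).
\end{equation}
For $SO_{2n+1}$, the bundle $\ad P\oplus V=\Lambda^2(V\oplus\bC)$ is the adjoint bundle of an $SO_{2n+2}$-bundle. Hence $\delta(\ad P)=\delta(V)$.
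\end{proof}

\subsection{The groups $H_n$}

\begin{lm}\label{lm:inj}
For $n\geq6$, the restriction $H^8(BH_n;\bZ_2)\to H^8(BT;\bZ_2)$ is injective.
\end{lm}

\begin{proof}
Let $T'=T\cap\Spin_{2n}$. By \cite{Q}, the mod $2$ cohomology of $B\Spin_{2n}$ in degrees at most $8$ has basis $1,w_4,w_6,w_7,w_4^2,w_8$. Let $\pm\xi_i$ be the weights of the vector representation. They generate the subring $\bZ_2[\xi_1,\ldots,\xi_n]/(e_1)$ of $H^*(BT';\bZ_2)$, in which $e_2,e_3,e_4$ are algebraically independent. Since $w_{2j}$ restricts to $e_j$, restriction to $BT'$ is injective in even degrees at most $8$.

Let $A$ be the torus $H_n/\Spin_{2n}$. Compare the Serre spectral sequences of
$$
B\Spin_{2n}\to BH_n\to BA\quad\text{and}\quad BT'\to BT\to BA.
$$
The cohomology of $BA$ is concentrated in even degrees, so the map of $E_2$-terms is injective in total degree $8$. The second spectral sequence degenerates at $E_2$. Hence the map of $E_\infty$-terms is injective in total degree $8$, which proves the lemma.
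\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} for $H_n$]
We now write weights additively, as elements of $H^2(BT;\bQ)$. Let $a,b$ be the standard weights of the two factors $\bC^*$. The vector and half-spin representations, twisted by $a$ and $b$ respectively, descend to $H_n$. Call the first of these $V$. With a suitable choice of the signs of the $\xi_i$, the classes
$$
x_i=a+\xi_i,\qquad l=2a,\qquad\sigma=b+\tfrac12\sum\xi_i
$$
are integral. The class $l$ comes from a character $L$ of $H_n$, and $V$ has weights $x_i$ and $l-x_i$. The adjoint representation is $\Lambda^2V\otimes L^{-1}$ plus a trivial representation. By Proposition \ref{pro:c4}, we must show that $\kappa=c_4(V-(n-2)L)$ has zero integral over $Y$.

Put $q_i=x_i(l-x_i)$. On $BT$, the total Chern class of $V-(n-2)L$ is $\sum_je_j(q)(1+l)^{2-j}$. Therefore
\begin{equation}\label{eqn:kappa}
\kappa=e_2(q)\equiv\sum_{i<j}x_ix_j(x_i+l)(x_j+l)\equiv e_2(x)^2+Sq^2\bigl(l\,e_2(x)\bigr)\pmod2.
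\end{equation}
The class $e_2(x)$ is not Weyl invariant, so we correct it. The integral weight $d=2\sigma-e_1(x)=2b-na$ is invariant. Set
$$
\alpha=e_2(x)+\sigma l-2\sigma^2+2\sigma d\in H^4(BT;\bZ).
$$
Substituting $e_1(x)=2\sigma-d$ gives $2\alpha=e_1(q)+dl+d^2$, so $\alpha$ is invariant. For a connected reductive group $H$, restriction identifies $H^4(BH;\bZ)$ with the Weyl invariants in $H^4(BT;\bZ)$; see \cite{He}. We may thus regard $\alpha$ as a class on $BH_n$.

Modulo $2$ we have $e_2(x)=\alpha+\sigma l$ and $Sq^2(\sigma l^2)=\sigma^2l^2$. So \eqref{eqn:kappa} becomes
$$
\kappa=\alpha^2+Sq^2(l\alpha).
$$
By Lemma \ref{lm:inj}, this identity holds in $H^8(BH_n;\bZ_2)$. Lemma \ref{lm:wu} now gives $\int_Y\kappa=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(a).

\section{Nonorientable Families}

\subsection{A family of rank two bundles}

If $x$ is the coordinate on a factor $\bP^1$, we write $h_x$ for the corresponding hyperplane class.

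\begin{lm}\label{lm:pencil}
There is an $SL_2$-bundle $\cF$ on $\bP^1_x\times\bP^1_y\times\bP^1_t$ with
$$
c_2(\cF)=3h_xh_y+h_yh_t,
$$
whose restriction $F_t$ to $\bP^1_x\times\bP^1_y$ is $\cO(1,1)$-stable for every $t$.
\end{lm}

\begin{proof}
Choose distinct points $y_1,y_2,y_3$, and let $C$ be the union of the disjoint rational curves
$$
\{x=0,\ y=y_1\},\qquad\{x=\infty,\ y=y_2\},\qquad\{x=t,\ y=y_3\}.
$$
The determinant of the normal bundle of $C$ is $\cO(2h_x)|_C$, and $H^2(\cO(-2h_x))=0$. Under these two conditions, the Hartshorne--Serre construction \cite{Ar} provides a locally free extension
$$
0\to\cO(-h_x)\to\cF\to I_C(h_x)\to0.
$$
Its determinant is trivial, and $c_2(\cF)=[C]-h_x^2=3h_xh_y+h_yh_t$.

Since $C$ is flat over $\bP^1_t$, the sequence stays exact on each fiber. Suppose that $\cO(i,j)\to F_t$ is nonzero, with $i+j\geq0$. It cannot factor through $\cO(-1,0)$, so it gives a nonzero section of $\cO(1-i,-j)$ vanishing on $C_t$. This section has total degree at most $1$. That is impossible, because $(0,y_1)$ and $(\infty,y_2)$ lie on no common ruling.
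\end{proof}

\subsection{Groups with a double edge}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\pi:X\to\bP^1_x\times\bP^1_y\times\bP^1_z$ be the triple cover, and put $h=h_x+h_y+h_z$. Then $K_X=\pi^*(-2h+2h)=0$. The branch surface embeds as an ample divisor in both $X$ and $(\bP^1)^3$, so $X$ is simply connected by the Lefschetz theorem.

\noindent{\em Step 1.} Pull back $\cF$ to $X\times\bP^1_t$ using the coordinates $(x,y)$, and keep the names $\cF$ and $F_t$. Let $F'$ and $F''$ be the pullbacks to $X$ of the bundle $F_0$ on $\bP^1\times\bP^1$, using $(x,z)$ and $(y,z)$ respectively. Then $c_2(F')=3h_xh_z$ and $c_2(F'')=3h_yh_z$. Since $\pi$ has degree $3$, on $X\times\bP^1_t$ we have
\begin{equation}\label{eqn:nine}
c_2(\cF)\,c_2(F')=9,\qquad c_2(\cF)\,c_2(F'')=0.
\end{equation}

The bundles $F_t,F',F''$ are stable on $X$. Indeed, on $(\bP^1)^3$ they are simple and have Hermitian--Einstein connections for the product metric. Finite pullback preserves polystability \cite[Lemma 3.2.3]{HL}. They remain simple because $\pi_*\cO_X=\cO\oplus\cO(-h)\oplus\cO(-2h)$ and their endomorphism bundles are semistable of degree zero.

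By \cite{UY}, they therefore carry irreducible Hermitian--Einstein $SU(2)$-connections on $X$. The joint holonomy group in $SU(2)^3$ is connected, since $X$ is simply connected, and so it surjects onto each factor. If it were a proper subgroup, Goursat's lemma would make two of the bundles isomorphic. Their second Chern classes are distinct, so the holonomy group is $SU(2)^3$.

\noindent{\em Step 2.} A double edge determines a Levi subgroup $M\subset G$ of type $B_2=C_2$, and hence homomorphisms
$$
SL_2\times SL_2\subset Sp_4\to M\subset G.
$$
Consider the simple factor of $\fg$ containing this edge. The centralizer of $SL_2\times SL_2$ in this factor is $\mathfrak{sp}_{2n-4}$ in type $C_n$, $\mathfrak{so}_{2n-3}$ in type $B_n$, and $\mathfrak{so}_5$ in type $F_4$. For the last case, write $\mathfrak f_4=\mathfrak{so}_9\oplus\bC^{16}$ and note that $\Spin_4$ has no invariants in the spin representation $\bC^{16}$.

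So the centralizer in $\fg$ is the sum of the center $\mathfrak z(\fg)$ and a semisimple algebra, possibly zero. A principal $\mathfrak{sl}_2$ in this semisimple algebra extends our homomorphism to
$$
\phi:SL_2\times SL_2\times SL_2\to G,
$$
whose invariants in $\fg$ are exactly $\mathfrak z(\fg)$. (If the semisimple algebra is zero, the third factor maps trivially.) Let $P$ be the $G$-bundle on $X\times\bP^1_t$ induced from $(\cF,F',F'')$ by $\phi$.

Each $P_t$ has a Hermitian--Einstein connection, so it is polystable \cite{RS}. Holomorphic sections of $\ad P_t$ are parallel, so $H^0(\ad P_t)=\mathfrak z(\fg)$ by Step 1. A polystable bundle that is not stable reduces to a proper Levi subgroup, whose center supplies further sections. Thus every $P_t$ is stable.

\noindent{\em Step 3.} By Grothendieck--Riemann--Roch, the degree of $K_G$ on this family is the intersection number
$$
\operatorname{ch}_4(\ad P)+\tfrac1{12}\operatorname{ch}_2(\ad P)\,c_2(X).
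$$
This is a quadratic expression in $c_2(\cF)$, $c_2(F')$, $c_2(F'')$ and $c_2(X)$. Every monomial containing $c_2(F'')$ vanishes, either by \eqref{eqn:nine} or because it is pulled back from $X$. To compute the degree, we may therefore replace $F''$ by the trivial bundle. Then $P$ is induced from the $Sp_4$-bundle $\cF\oplus F'$. By Lemma \ref{lm:levi}, \eqref{eqn:Sp} and \eqref{eqn:nine},
$$
\delta(\ad P)=\delta\bigl(\Sym^2(\cF\oplus F')\bigr)=\int_Yc_2(\cF)\,c_2(F')=1.
$$
So $K_G$ has odd degree on a $\bP^1$-family of stable bundles.
\end{proof}

\subsection{Self-dual complexes}\label{sec:selfdual}

An orthogonal (resp.\ symplectic) complex on $X$ is a perfect complex $V$ with a nondegenerate symmetric (resp.\ skew) pairing $V\otimes V\to\cO_X$. The virtual canonical bundle $K$ of their moduli stack has fiber $\det R\Gamma(\Lambda^2V)$ (resp.\ $\det R\Gamma(\Sym^2V)$). In both cases, orthogonal sums of families satisfy
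\begin{equation}\label{eqn:sum}
K_{V_1\oplus V_2}\cong K_{V_1}\otimes K_{V_2}\otimes\det Rp_*(V_1\otimes V_2).
\end{equation}

A stability condition is \emph{self-dual} if $V\mapsto V^\vee$ sends semistable objects of phase $\varphi$ to semistable objects of phase $-\varphi$. On abelian threefolds, examples come from the stability conditions of \cite{BMS} with zero $B$-field; see \cite{BMT} for their behavior under duality. Self-dual orientation data in the sense of \cite{Bu} include an orientation of the stack of self-dual objects, so it is enough to prove nonorientability.

\begin{proof}[Proof of Theorem \ref{thm:sd}]
Write $X=E\times A$, and let $\mathfrak S$ be the stack of semistable $SL_2$-bundles $F$ on the elliptic curve $E$. The Picard group of the smooth stack $\Bun_{SL_2}(E)$ is freely generated by $\Theta=\det R\Gamma(E,F)$ \cite{LS}. The unstable locus has codimension $2$, so $\Theta$ has no square root on $\mathfrak S$.

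Let $J=\cO_{E\times\{0\}}[-1]$. The Koszul resolution of $0\in A$ makes $J$ a symplectic complex. The pullback $\widetilde F$ of $F$ to $X$ is also symplectic. Set
$$
(V_1,V_2)=\begin{cases}(\widetilde F,\ J)&\text{in the symplectic case},\\(\widetilde F\otimes J,\ \cO_X)&\text{in the orthogonal case}.\end{cases}
$$
In both cases $\det Rp_*(V_1\otimes V_2)=\Theta^{-1}$.

We claim that $V_1$ and $V_2$ are semistable of phase $0$. For any numerical stability condition on an abelian variety, all skyscraper sheaves of points are stable of the same phase \cite{FLZ}. Applying the Fourier--Mukai transform of $X$, we see that all line bundles in $\operatorname{Pic}^0(X)$ are stable of the same phase. Applying the transform along $E$ alone, we get the same conclusion for the objects $\widetilde N\otimes J$ with $N\in\operatorname{Pic}^0(E)$. Both phases are $0$, because $\cO_X$ and $J$ are self-dual. Every $F$ in $\mathfrak S$ is an extension of line bundles of degree zero, which proves the claim.

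Thus $V_1$, $V_2$ and $V_1\oplus V_2$ define maps from $\mathfrak S$ to the stack of semistable self-dual complexes. If that stack were orientable, \eqref{eqn:sum} would give a square root of $\Theta$, a contradiction.
\end{proof}

\subsection{Dependence on the threefold}\label{sec:dependence}

We first show that the assumptions (i)--(iii) in Theorem \ref{thm:main}(a) cannot simply be dropped. By \cite{Be}, there is a K3 surface $S$ with a fixed-point-free involution $\iota$ and a line bundle $N$ such that $\iota^*N\cong N^{-1}$ and $c_1(N)^2\equiv2$ mod $4$.

\begin{pro}
For the Calabi--Yau threefold $X=(S\times E)/(\iota,-1)$, where $E$ is an elliptic curve, $\Bun_{PGL_2}(X)$ is not orientable.
\end{pro}

\begin{proof}
The direct image of a line bundle under an \'etale double cover has a nondegenerate symmetric form with values in its norm. The norm of $N$ on the Enriques surface $S/\iota$ is either trivial or canonical. Suppose it were canonical. Then Serre duality on $S/\iota$ would give $h^0(N)=h^2(N)$ and a nondegenerate skew form on $H^1(N)$. But $\chi(N)=2+c_1(N)^2/2$ is odd. So the norm is trivial.

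Let $\mathcal Q$ be the normalized Poincar\'e bundle on $E\times E$, and put $\cN=N\boxtimes\mathcal Q$. Let $q:S\times E\times E\to X\times E$ be the quotient map, and let $\epsilon$ be the line bundle of order two that defines it. Since $q^*\Nm\cN$ is trivial, $\Nm\cN$ is $\cO$ or $\epsilon$. Restricting to $(S\times\{0\}\times\{0\})/\iota$ shows that it is $\cO$.

Hence $V=q_*\cN\oplus\epsilon$ is a family of $SO_3$-bundles on $X$, parametrized by $E$, with adjoint bundle $V$. The bundle $\epsilon$ is pulled back from $X$, and $Rp_*(q_*\cN)=R\Gamma(S,N)\otimes\cO_0[-1]$. So $\det Rp_*V$ has odd degree $-\chi(N)$. As $SO_3=PGL_2$, this proves the proposition.
\end{proof}

\begin{pro}
For every Calabi--Yau threefold $X$ and every sufficiently large odd $N$, the stack $\Bun_{SO_N}(X)$ is not orientable.
\end{pro}

\begin{proof}
Let $y$ be a point of the fourfold $Y=X\times\bP^1$. The Koszul resolution makes $\cO_y[-2]$ an orthogonal complex on $Y$. The Witt group of orthogonal vector bundles on $Y$ maps isomorphically to that of orthogonal complexes \cite{Ba}. So some orthogonal bundle $V$ has the same Witt class as $\cO_y[-2]$. Metabolic objects have classes of the form $W+W^\vee$ in $K$-theory, and hence Lemma \ref{lm:dual} gives $\delta(V)=\delta(\cO_y)=1$.

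The line bundle $\det V$ has order at most two, so it is pulled back from $X$. Thus $V\oplus\det V\oplus\cO^{\oplus k}$ is a special orthogonal bundle with $\delta=1$ for every $k\geq0$. Apply Theorem \ref{thm:BC}.
\end{proof}

\begin{pro}
If $X$ is a very general quintic threefold, then $\Bun_{Sp_{2n}}(X)$ is orientable for all $n$.
\end{pro}

\begin{proof}
By Theorem \ref{thm:BC} and the proof of Lemma \ref{lm:test}, it suffices to show that $c_4(\cV)/[X]$ vanishes mod $2$ for every family $\cV$ over a connected separated scheme $B$ of finite type. Such a family gives a map from $B$ to a component $\mathcal M$ of $\mathrm{Map}(X,BSp)$.

The class $c_2$ defines a homomorphism $\pi_1(\mathcal M)=[X,Sp]\to H^3(X;\bZ)$. We have $\pi_4(Sp)=\pi_5(Sp)=\bZ_2$ and $\pi_6(Sp)=0$, and the first $k$-invariant of $Sp$ is $Sq^2$. So the kernel is built from subquotients of
$$
H^4(X;\bZ_2)/Sq^2H^2(X;\bZ)\quad\text{and}\quad H^5(X;\bZ_2).
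$$
Both groups vanish, the first because the hyperplane class $h$ has $h^3=5$. Hence $\pi_1(\mathcal M)$ embeds in the free abelian group $H^3(X;\bZ)$.

The K\"unneth component of $c_2(\cV)$ in $H^3(X)\otimes H^1(B)$ is a morphism of mixed Hodge structures $H^3(X;\bQ)(1)\to H^1(B;\bQ)$. It is zero, because $H^3$ of a very general quintic has no nonzero Hodge substructure of type $(2,1)+(1,2)$ \cite{Gr}. So $B\to\mathcal M$ lifts to the universal cover, whose second homology is generated by spheres.

It remains to show that $c_4(V)$ is even for any symplectic bundle $V$ on $X\times S^2$. Write $c_2(V)=a+mh\omega$, where $a\in H^4(X)$ and $\omega$ generates $H^2(S^2)$. The relation $Sq^2c_2=c_1c_2+c_3=0$ shows that $m$ is even. Since $h\,c_2(X)=50$, the index of the Dirac operator on $X\times S^2$ twisted by $V$ is
$$
\tfrac1{12}\bigl(c_2(V)^2-2c_4(V)-c_2(V)c_2(X)\bigr)=\tfrac16\bigl(m\,ah-25m-c_4(V)\bigr).
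$$
This is an integer, so $c_4(V)$ is even.
\end{proof}

\end{document}
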